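\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{criterion}{Criterion}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\DeclareMathOperator{\osc}{osc}
\newcommand{\pb}{\mathbf{P}}
\newcommand{\qb}{\mathbf{Q}}
\newcommand{\rb}{\mathbf{R}}
\newcommand{\lb}{\mathbf{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sm}{\setminus}
\newcommand{\st}{\,:\,}
\newcommand{\cmp}{^{\mathrm{c}}}
\newcommand{\eps}{\varepsilon}
\newcommand*{\cm}[1]{\mathscr{#1}}
\newcommand*{\pn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{On Gibbsianness of Random Fields:\\
General State Spaces and Homogeneous Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
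Dachian and Nahapetian characterized Gibbs random fields with finite state
space by the uniform convergence of their one-point finite-conditional
distributions. We extend their criterion to arbitrary state spaces. We then
characterize the random fields having a homogeneous (translation invariant)
absolutely summable potential, and find the least possible norm of the
potential: it is the Lipschitz constant of the cross entropy of the field.
Finally, we show that on $\ZZ^\nu$ a rate of convergence $\eps_n\downarrow0$ of
the one-point finite-conditional distribution guarantees the existence of such
a potential if and only if $\sum n^{\nu-1}\eps_n<\infty$.
\end{abstract}

\section*{Introduction}

A Gibbs random field is defined through a potential, an auxiliary object which
the field does not determine. It is therefore natural to ask how the existence
of a potential, and the quality of the best one, can be read off from the
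finite-dimensional distributions.

Kozlov~\cite{kozl} and Sullivan~\cite{sull} described Gibbs random fields by
positivity and quasilocality of conditional probabilities with infinite-volume
conditions. For a finite state space, Dachian and
Nahapetian~\cite[Criteria~7 and~8]{DN} replaced these probabilities by the
\emph{one-point finite-conditional distribution}, that is, by the laws of one
spin given finitely many others. They proved that a strictly positive field is
Gibbsian exactly when these laws converge uniformly to strictly positive limits
as the condition grows. This result leaves two questions open.

The first concerns the state space. The proofs in~\cite{DN} use its finiteness.
As is pointed out there, a related statement for general state spaces appears
in~\cite[Theorem~2]{kozl} without a proof of sufficiency, and the authors
of~\cite{DN} doubt that it holds without compactness.

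The second concerns the potential. The thermodynamic formalism is built on
homogeneous absolutely summable potentials, and the criterion of~\cite{DN} does
not say which fields have one. Kozlov~\cite[Theorem~3]{kozl} gave a sufficient
condition on the modulus of continuity of the conditional probabilities.
Whether any additional condition is needed was a long-standing question (see,
for example, van Enter, Fern\'andez and Sokal~\cite[Section~2.4.9]{EFS}). It
was settled by Barbieri, G\'omez, Marcus, Meyerovitch and Taati~\cite{BGMMT},
who used the open mapping theorem to show that some homogeneous Gibbs random
field on $\{0,1\}^\ZZ$ has no such potential. To our knowledge, neither a
description of the fields which have one, nor the optimal condition on the
modulus of continuity, has been found.

The present paper answers both questions. Criterion~\ref{C1} extends the
characterization of~\cite{DN} to every measurable state space, with no
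boundedness assumption. Criterion~\ref{C2}, our main result, is a necessary and
sufficient condition for the existence of a homogeneous absolutely summable
potential. It is stated in terms of the cross entropy $K(\qb)$, the mean
logarithmic loss incurred when the one-point finite-conditional distribution of
the given field is used to predict another homogeneous field $\qb$. A potential
of norm at most $C$ exists if and only if $K$ is continuous and
$$
\bigl|K(\qb)-K(\qb')\bigr|\leq C\,\sup_A
\frac{\|\qb_A-\qb'_A\|_{\mathrm{var}}}{|A|}
$$
for all $\qb$ and $\qb'$, where $A$ runs over the non-empty finite sets of
sites. Criterion~\ref{C3} determines, in every dimension, exactly which rates
of convergence in the criterion of~\cite{DN} guarantee such a potential. For
instance, the rate $n^{-\nu}(\ln n)^{-1-\delta}$ does so for $\delta>0$ and does
not for $\delta=0$, even under Dobrushin's uniqueness condition. This contains
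the counterexample theorem of~\cite{BGMMT}. The last two criteria are proved
for the whole scale of norms with polynomial weights.

Section~\ref{P} fixes the notation. Section~\ref{OPF} introduces the quantities
in which the criteria are expressed, and Section~\ref{GC} contains the criteria
and their proofs.

\section{Preliminaries}
\label{P}

\subsection{Random fields}

Let the \emph{state space} $(\cm X,\cm F)$ be a measurable space with a
reference probability measure $\lambda$, which is taken to be uniform if
$\cm X$ is finite. A \emph{random field} is a probability measure $\pb$ on
$\Omega=\cm X^{\ZZ^\nu}$, and $\pb_T$ is its marginal on $T\subset\ZZ^\nu$. We
put $\lb=\lambda^{\ZZ^\nu}$ and write $\pb(F)$ for $\int F\,d\pb$.

We denote by $\cm E(T)$ the family of finite subsets of $T$, and put
$\cm E=\cm E(\ZZ^\nu)$ and $\cm E^*=\cm E\sm\{\varnothing\}$. Braces around
one-point sets are omitted, and $|t|$ is the maximum norm of $t\in\ZZ^\nu$. The
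restriction of a configuration $x$ to $T$ is $x_T$, and concatenation is
written as juxtaposition. Measurable functions on $\cm X^\Lambda$,
$\Lambda\in\cm E$, are regarded as functions on $\Omega$ and called
\emph{local}. The norms of $L^\infty(\lb)$ and $L^1(\lb)$ are denoted by
$\|\cdot\|$ and $\|\cdot\|_1$. We put
$$
E_TF(x)=\int F(x_Ty_{T\cmp})\,\lb(dy),\qquad D_tF=F-E_{t\cmp}F.
$$
The operators $E_T$ commute and are contractions for both norms. For a local
function $F$, let $\osc_TF$ be the essential supremum of
$|F(x)-F(y_Tx_{T\cmp})|$ with respect to $\lb\otimes\lb$.

A field $\pb$ is \emph{strictly positive} if for every $\Lambda\in\cm E$ the
marginal $\pb_\Lambda$ has a density $p_\Lambda$ with respect to
$\lambda^\Lambda$ taking values in $(0,\infty)$. Here $p_\varnothing=1$. Such a
field has the same null cylinder sets as $\lb$.

\subsection{Gibbs random fields}

A \emph{potential} is a family $\Phi=\{\Phi_A,\ A\in\cm E^*\}$, where $\Phi_A$
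is a real measurable function on $\cm X^A$. It is \emph{uniformly convergent}
if for every $V\in\cm E^*$ the sums
$$
U_V^W=\sum_{A\subset W\st A\cap V\ne\varnothing}\Phi_A,\qquad W\in\cm E,
$$
converge uniformly on $\Omega$ to a function $U_V$ as $W\uparrow\ZZ^\nu$. The
terms $\Phi_A$ may be unbounded. A field $\pb$ is a \emph{Gibbs random field
with potential} $\Phi$ (or \emph{has the potential} $\Phi$) if $\Phi$ is
uniformly convergent and, for every $V\in\cm E^*$, the function
$Z_V=E_{V\cmp}e^{-U_V}$ is $\pb$-almost surely finite and the conditional law
of $x_V$ given $x_{V\cmp}$ has the $\lambda^V$-density
\begin{equation}
\label{gibbs}
\gamma_V=e^{-U_V}/Z_V.
\end{equation}

Throughout the paper $\alpha\geq1$ is a fixed real number, and
$$
\pn{\Phi}_\alpha=\sup_{t\in\ZZ^\nu}\ \sum_{A\ni t}|A|^{\alpha-1}\sup|\Phi_A|.
$$
The main case is $\alpha=1$, which gives the usual norm of absolutely summable
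potentials. A potential of finite norm is uniformly convergent.

\subsection{Homogeneous random fields and potentials}

Whenever homogeneous fields are considered, we suppose that $(\cm X,\cm F)$ is
a standard Borel space.

Let $\tau_s$ be the translation operator which takes functions of $x_A$ to
functions of $x_{A+s}$. A field is \emph{homogeneous} if it is translation
invariant, and a potential is \emph{homogeneous} if $\Phi_{A+s}=\tau_s\Phi_A$
for all $A$ and $s$. Let $\prec$ be the lexicographic order, and let $\cm R$ be
the family of sets $A\in\cm E^*$ whose least point is $0$. For a homogeneous
potential we have
$\pn{\Phi}_\alpha=\sum_{A\in\cm R}|A|^\alpha\sup|\Phi_A|$. If this norm is
finite, we put $g_\Phi=\sum_{A\in\cm R}\Phi_A$.

Let $\cm H$ be the convex set of homogeneous fields $\qb$ such that
$\qb_A\ll\lambda^A$ for all $A\in\cm E^*$. For finite $\cm X$ it consists of
all homogeneous fields. We put
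$$
\rho_\alpha(\qb,\qb')=\sup_{A\in\cm E^*}
\frac{\|\qb_A-\qb'_A\|_{\mathrm{var}}}{|A|^\alpha},\qquad\qb,\qb'\in\cm H,
$$
where the numerator is the $L^1$ distance between the densities. A sequence
$\qb^m$ converges \emph{locally} to $\qb$ if
$\|\qb^m_A-\qb_A\|_{\mathrm{var}}\to0$ for each $A\in\cm E^*$. For finite
$\cm X$ this is weak convergence. A function on $\cm H$ is called
\emph{continuous} if it is continuous along locally convergent sequences.

Let $\cm A$ be the closure in $L^\infty(\lb)$ of the bounded local functions.
It is invariant under $E_T$ and $\tau_s$. Every $\qb\in\cm H$ satisfies
$|\qb(F)|\leq\|F\|$ for bounded local $F$, so $F\mapsto\qb(F)$ extends by
continuity to $\cm A$. We keep the same notation for the extension.

Put $B_m=\{0,\ldots,m-1\}^\nu$. The \emph{block field} of a probability measure
$\mu\ll\lambda^{B_m}$ is obtained by choosing $a\in B_m$ uniformly at random
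and filling the tiles $B_m+s$, $s\in a+m\ZZ^\nu$, independently according to
$\mu$. This standard construction gives an element of $\cm H$.

We will use the \emph{variational principle} of Lanford and Ruelle in the
following form (see Georgii~\cite[Theorems~15.12 and~15.39]{geor}). The
specific entropy
$$
H(\qb)=-\lim_{n\to\infty}n^{-\nu}\,
\qb\Bigl(\ln\frac{d\qb_{B_n}}{d\lambda^{B_n}}\Bigr)\in[-\infty,0]
$$
exists for every $\qb\in\cm H$; for other homogeneous fields $H(\qb)=-\infty$.
If $\Phi$ is homogeneous and $\pn{\Phi}_1<\infty$, then homogeneous Gibbs
random fields with potential $\Phi$ exist, and they are exactly the homogeneous
fields maximizing $H(\qb)-\qb(g_\Phi)$.

\section{One-point framework}
\label{OPF}

In this section $\pb$ is a strictly positive random field.

\subsection{Moduli of the one-point finite-conditional distribution}

The \emph{one-point finite-conditional distribution} of $\pb$ is the system of
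densities
$$
q_t^J=p_{t\cup J}/p_J,\qquad t\in\ZZ^\nu,\ J\in\cm E(t\cmp).
$$
For $\Lambda\in\cm E(t\cmp)$ we measure its dependence on the sites outside
$\Lambda$ by
$$
\omega_t(\Lambda)=\sup_J\,\bigl\|\ln q_t^J-\ln q_t^\Lambda\bigr\|
\qquad\text{and}\qquad
d_t(\Lambda)=\sup_J\ \osc_{J\sm\Lambda}\ln q_t^J,
$$
where $J$ runs over the sets in $\cm E(t\cmp)$ containing $\Lambda$.

The equality $\inf_\Lambda\omega_t(\Lambda)=0$ is the Cauchy condition for the
uniform convergence of $\ln q_t^J$ as $J\uparrow t\cmp$. So for finite $\cm X$
it is the condition of~\cite[Criterion~7]{DN}. The equality
$\inf_\Lambda d_t(\Lambda)=0$ is the logarithmic form of condition~(D)
of~\cite[Criterion~8]{DN}, which compares only conditions with the same
support. If the densities are bounded away from zero, as is required there, the
form without logarithms implies ours. It is the sufficiency of this condition
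that was questioned for non-compact state spaces.

\begin{proposition}
\label{P1}
For all $t$ and $\Lambda$ one has
$\omega_t(\Lambda)\leq d_t(\Lambda)\leq2\,\omega_t(\Lambda)$.
\end{proposition}

\begin{proof}
The second inequality is the triangle inequality. For $J\supset\Lambda$ we
have, almost everywhere,
\begin{equation}
\label{aver}
q_t^\Lambda=E_{t\cup\Lambda}\bigl(q_t^J\,p_J/p_\Lambda\bigr),\qquad
E_{t\cup\Lambda}\bigl(p_J/p_\Lambda\bigr)=1.
\end{equation}
Thus $q_t^\Lambda(x)$ is a weighted average of the values of $q_t^J$ on
configurations equal to $x$ on $t\cup\Lambda$. For almost every $x$, almost all
these values are within a factor $e^{d_t(\Lambda)}$ of $q_t^J(x)$. This gives
the first inequality.
\end{proof}

\subsection{Cross entropy}

Let $\pb$ be homogeneous. Its \emph{cross entropy} is the function
$$
K(\qb)=-\lim_{n\to\infty}n^{-\nu}\,
\qb\Bigl(\sum_{t\in B_n}\ln q_t^{\{s\in B_n\st s\prec t\}}\Bigr)
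=-\lim_{n\to\infty}n^{-\nu}\,\qb(\ln p_{B_n}),\quad\qb\in\cm H.
$$
We say that $K$ \emph{exists} if the integrals and the limit exist and are
finite for every $\qb\in\cm H$. In that case $K$ is affine and, since relative
entropy is non-negative,
\begin{equation}
\label{HK}
H(\qb)\leq K(\qb)\quad\text{for all }\qb\in\cm H,\qquad H(\pb)=K(\pb).
\end{equation}

We call a homogeneous strictly positive field \emph{regular} if
$$
\inf_\Lambda\omega_0(\Lambda)=0\qquad\text{and}\qquad
M=\sup_J\|\ln q_0^J\|<\infty.
$$
For finite $\cm X$ the second condition follows from the first one
and~\eqref{aver}, so the regular fields are just the homogeneous fields
satisfying the criterion of~\cite{DN}.

For a regular field the limits
$$
h_t=-\lim_{J\uparrow t\cmp}D_t\ln q_t^J
$$
exist in $\cm A$, and $h_t=\tau_th_0$. We write $E_{\succeq t}$ for
$E_{\{s\st s\succeq t\}}$ and put $f=E_{\succeq0}h_0$. The next proposition
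identifies $f$ as an energy per site. For finite state spaces, results of this
kind go back to Sullivan~\cite{sull}.

\begin{proposition}
\label{P2}
Let $\pb$ be regular.
\begin{itemize}
\item[1)] If $F_n$ are bounded measurable functions of $x_{B_n}$ such that
\begin{equation}
\label{bulk}
\sum_{t\in B_n}\|D_tF_n-h_t\|=o(n^\nu),
\end{equation}
then $n^{-\nu}\bigl(\qb(F_n)-\lb(F_n)\bigr)\to\qb(f)$ for every $\qb\in\cm H$.
\item[2)] The cross entropy exists, is continuous, and
$K(\qb)-K(\lb)=\qb(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $F$ be a bounded function of $x_W$, $W\in\cm E$. Integrating out the
variables one by one in increasing order, we obtain the telescoping identity
\begin{equation}
\label{tele}
F-\lb(F)=\sum_{t\in W}E_{\succeq t}D_tF.
\end{equation}
Since $E_{\succeq t}h_t=\tau_tf$, it follows from~\eqref{bulk} that
$\bigl\|F_n-\lb(F_n)-\sum_{t\in B_n}\tau_tf\bigr\|=o(n^\nu)$. This proves~1).

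Now take $F_n=-\ln p_{B_n}$, so that $\|F_n\|\leq Mn^\nu$. For $t\in B_n$ we
have $D_tF_n=-D_t\ln q_t^{B_n\sm t}$. The terms of the sum in~\eqref{bulk} are
therefore at most $4M$ and, by homogeneity, tend to zero as the distance from
$t$ to $B_n\cmp$ tends to infinity. Hence~\eqref{bulk} holds. Since
$n^{-\nu}\pb(F_n)\to H(\pb)\in[-M,0]$, assertion~1) with $\qb=\pb$ shows that
$n^{-\nu}\lb(F_n)$ has a finite limit. Assertion~1) with an arbitrary $\qb$ now
gives the existence of $K$ and the formula. Continuity follows because
$f\in\cm A$.
\end{proof}

\section{Gibbsianness criteria}
\label{GC}

\subsection{Gibbsianness criterion\\ for an arbitrary state space}

We begin with the extension of Criteria~7 and~8 of~\cite{DN}. No homogeneity is
assumed in this section.

\begin{criterion}
\label{C1}
A random field with an arbitrary measurable state space is a Gibbs random field
if and only if it is strictly positive and satisfies one of the following
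equivalent conditions:
\begin{itemize}
\item[\bf(A)] $\inf_\Lambda\omega_t(\Lambda)=0$ for every $t\in\ZZ^\nu$,
\item[\bf(B)] $\inf_\Lambda d_t(\Lambda)=0$ for every $t\in\ZZ^\nu$.
\end{itemize}
The potential can then be chosen so that, for every $t$, the series
$\sum_{A\ni t}\sup|\Phi_A|$ converges after the omission of finitely many
terms.
\end{criterion}

\begin{proof}
The two conditions are equivalent by Proposition~\ref{P1}.

\emph{Necessity.} Let $\pb$ have a potential $\Phi$. Then $\pb_V$ has the
positive density $\int\gamma_V(x_Vy_{V\cmp})\,\pb(dy)$, so $\pb$ is strictly
positive. Fix $t$, let $W\in\cm E$ be such that $\eps=\sup|U_t-U_t^W|$ is
finite, and put
$$
\gamma_t^W=e^{-U_t^W}\big/E_{t\cmp}e^{-U_t^W}.
$$
The denominator is a local function which is finite exactly where $Z_t$ is. So
it is finite $\pb$-almost surely, and hence $\lb$-almost everywhere. We have
$e^{-2\eps}\gamma_t^W\leq\gamma_t\leq e^{2\eps}\gamma_t^W$. Let
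$J\in\cm E(t\cmp)$ contain $W\sm t$. Integrating these inequalities with
respect to $\lambda\otimes\pb_{t\cmp}$ over cylinder sets with base $t\cup J$,
we see that $p_{t\cup J}$ is almost everywhere within a factor $e^{2\eps}$ of
$\gamma_t^Wp_J$. In other words,
\begin{equation}
\label{approx}
\bigl\|\ln q_t^J-\ln\gamma_t^W\bigr\|\leq2\sup|U_t-U_t^W|,\qquad
J\supset W\sm t.
\end{equation}
Thus $\omega_t(W\sm t)\leq4\eps$, and (A) follows.

\emph{Sufficiency.} We use Kozlov's idea~\cite{kozl} of grouping the terms of a
vacuum potential. Since densities are defined only almost everywhere, the
vacuum has to be chosen generically.

Enumerate the sites as $t_1,t_2,\ldots$ and put $V_n=\{t_1,\ldots,t_n\}$,
$V_0=\varnothing$. For $\theta\in\Omega$ let $\pi_ix=\theta_{V_i}x_{V_i\cmp}$.
By Fubini's theorem we can fix $\theta$ such that $\|F\circ\pi_i\|\leq\|F\|$
for all $i\geq0$ and for each of the countably many functions
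$F=\ln q_t^J-\ln q_t^\Lambda$. For $1\leq i\leq n$ put
$$
f_{i,n}=\ln p_{V_n}\circ\pi_i-\ln p_{V_n}\circ\pi_{i-1}.
$$
This function depends only on the sites $t_i,\ldots,t_n$. The configurations
$\pi_ix$ and $\pi_{i-1}x$ agree outside $t_i$, so $p_{V_n}$ may be replaced
here by $q_{t_i}^{V_n\sm t_i}$. Consequently
$\|f_{i,n}-f_{i,n'}\|\leq4\,\omega_{t_i}(\Lambda)$ whenever $V_n$ and $V_{n'}$
contain $\Lambda$. By~(A), $\|f_{i,n}-f_{i,n'}\|\to0$ as $n,n'\to\infty$.

Choose $i\leq n(i,0)<n(i,1)<\cdots$ such that
$\|f_{i,n(i,k)}-f_{i,n(i,k-1)}\|\leq2^{-k}$ for $k\geq1$, and put
$A(i,k)=\{t_i,\ldots,t_{n(i,k)}\}$. These sets are distinct. Let
$\Phi_{A(i,0)}=f_{i,n(i,0)}$. For $k\geq1$ let $\Phi_{A(i,k)}$ be a version of
$f_{i,n(i,k)}-f_{i,n(i,k-1)}$ bounded everywhere by $2^{-k}$. Put $\Phi_A=0$
for all other sets. The set $A(i,k)$ meets $V_j$ if and only if $i\leq j$.
Hence $\Phi$ has the stated summability property and is uniformly convergent.

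Let $V=V_j$. Since $\sum_{i\leq j}f_{i,n}=\ln p_{V_n}\circ\pi_j-\ln p_{V_n}$,
we have
$$
\delta_n=\bigl\|\ln p_{V_n}-\ln p_{V_n}\circ\pi_j+U_V^{V_n}\bigr\|
\longrightarrow0.
$$
The function $p_{V_n}\circ\pi_j$ does not depend on $x_V$. Integrating over
$x_V$, we find that for large $n$ the local function
$E_{V\cmp}\exp(-U_V^{V_n})$ is finite almost everywhere, and that the
conditional density $p_{V_n}/p_{V_n\sm V}$ is almost everywhere within a factor
$e^{2\delta_n}$ of
$$
\exp(-U_V^{V_n})\big/E_{V\cmp}\exp(-U_V^{V_n}).
$$
The exceptional sets are cylinder sets, so they are also $\pb$-null. As
$U_V^{V_n}\to U_V$ uniformly, $Z_V$ is $\pb$-almost surely finite and, for
every measurable $\Gamma\subset\cm X^V$,
$$
\pb\bigl(x_V\in\Gamma\bigm|x_{V_n\sm V}\bigr)\longrightarrow
\int_\Gamma\gamma_V(y\,x_{V\cmp})\,\lambda^V(dy)\qquad\pb\text{-almost surely.}
$$
The martingale convergence theorem gives~\eqref{gibbs} for $V=V_j$. An
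arbitrary $V\in\cm E^*$ lies in some $V_j$, and $U_{V_j}-U_V$ does not depend
on $x_V$. Conditioning further on $x_{V_j\sm V}$ gives~\eqref{gibbs} for $V$.
\end{proof}

Replacing $\lambda$ by an equivalent measure changes neither $\omega_t$ nor
$d_t$, and affects only the one-site terms of a potential. So the criterion
also covers $\sigma$-finite reference measures, such as counting measure and
Lebesgue measure.

\subsection{Criterion for homogeneous potentials\\ in terms of cross entropy}

The potential just constructed depends on an enumeration of the lattice. Even
for a homogeneous field it need not be homogeneous or have finite norm. The
following criterion says exactly when both can be achieved.

\begin{criterion}
\label{C2}
Let $\pb$ be a homogeneous random field and let $0\leq C<\infty$. The following
conditions are equivalent:
\begin{itemize}
\item[\bf(C)] $\pb$ has a homogeneous potential $\Phi$ with
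$\pn{\Phi}_\alpha\leq C$,
\item[\bf(D)] $\pb$ has a potential $\Phi$, not necessarily homogeneous, with
$\pn{\Phi}_\alpha\leq C$,
\item[\bf(E)] $\pb$ is regular and its cross entropy satisfies
\begin{equation}
\label{lip}
\bigl|K(\qb)-K(\qb')\bigr|\leq C\rho_\alpha(\qb,\qb')\quad\text{for all }
\qb,\qb'\in\cm H,
\end{equation}
\item[\bf(F)] $\pb$ is strictly positive, and its cross entropy exists, is
continuous and satisfies~\eqref{lip}.
\end{itemize}
\end{criterion}

Condition~(F) involves only spatial averages of the one-point
finite-conditional distribution. The uniform convergence required in~\cite{DN}
is not assumed in it and comes out as a consequence. The main part of the proof
is the following proposition, which does not refer to $\pb$.

\begin{proposition}
\label{P3}
Let $K$ be any continuous affine real function on $\cm H$
satisfying~\eqref{lip}. Then there is a homogeneous potential $\Phi$ with
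$\pn{\Phi}_\alpha\leq C$ such that $K(\qb)-\qb(g_\Phi)$ is constant on $\cm H$.
\end{proposition}

\begin{proof}
The Hahn--Banach theorem alone does not produce a potential, because the
functional it gives may be carried by sets of bounded cardinality whose
diameters escape to infinity. We cut such sets into clusters, and then show
that the cutting does not change $K$.

\smallskip
\emph{Step 1: decomposition according to cardinality.} Let
$\cm R_k=\{A\in\cm R\st|A|=k\}$. Let $\cm Z_k$ be the Banach space of families
$z=(z_A)_{A\in\cm R_k}$, $z_A\in L^1(\lambda^A)$, with finite norm
$$
|z|_k=k^{-\alpha}\sup_{A\in\cm R_k}\|z_A\|_1.
$$
Let $\cm Z$ be the space of families $(z_A)_{A\in\cm R}$ with finite norm
$\sup_k|z|_k$, and let $\cm Z^0$ be the subspace where $|z|_k\to0$ as
$k\to\infty$. For $\qb\in\cm H$ put $z(\qb)_A=d\qb_A/d\lambda^A-1$. Since
$|z(\qb)|_k\leq2k^{-\alpha}$, this defines an affine injection of $\cm H$ into
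$\cm Z^0$. We have $z(\lb)=0$, and the norm of $z(\qb)-z(\qb')$ is
$\rho_\alpha(\qb,\qb')$.

By convexity of $\cm H$, the elements $b\,(z(\qb)-z(\qb'))$, $b\geq0$, form a
linear subspace. As $K$ is affine, assigning to them the values
$b\,(K(\qb)-K(\qb'))$ defines a linear functional, whose norm is at most $C$
by~\eqref{lip}. Extend it to $\cm Z^0$ with the same norm. The dual of a
$c_0$-sum is the $\ell^1$-sum of the duals, so we obtain functionals
$\xi_k\in\cm Z_k^*$ such that $\xi=\sum_k\xi_k$ satisfies
\begin{equation}
\label{xi}
K(\qb)-K(\lb)=\xi\bigl(z(\qb)\bigr),\qquad\sum_k\|\xi_k\|\leq C.
\end{equation}
The series $\sum_k\xi_k$ defines $\xi$ on the whole of $\cm Z$.

\smallskip
\emph{Step 2: construction of the potential.} Let $u\in L^1(\lb)$ be a local
function with $\lb(u)=0$, depending on the sites of a translate of some $B_m$.
For $A\in\cm E^*$ put
$$
S_Au=\sum_{s\in\ZZ^\nu}E_A\tau_su.
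$$
A term vanishes unless the corresponding cube meets $A$. Hence
\begin{equation}
\label{Sbound}
\|S_Au\|_1\leq m^\nu|A|\,\|u\|_1,
\end{equation}
and the family $Su=(S_Au)_{A\in\cm R}$ belongs to $\cm Z$. Also
$S_{A+s}u=\tau_sS_Au$. If $A$ is a union of sets $A_1,\ldots,A_j$ at mutual
distances at least $m$, then each cube meets at most one of them, and so
\begin{equation}
\label{add}
S_Au=S_{A_1}u+\cdots+S_{A_j}u.
\end{equation}
We claim that there is a homogeneous potential $\Phi$ with
$\pn{\Phi}_\alpha\leq C$ such that, for all these functions $u$,
\begin{equation}
\label{repr}
\xi(Su)=\sum_{A\in\cm R}\lb(\Phi_A\,S_Au).
\end{equation}

Fix $k$. Identify a set $A=\{a_1\prec\cdots\prec a_k\}\in\cm R_k$ with the
matrix $(a_i-a_j)$, and $\cm X^A$ with $\cm X^k$. Let $\Sigma_k$ be the closure
of $\cm R_k$ in $(\ZZ^\nu\cup\{\infty\})^{k\times k}$, where
$\ZZ^\nu\cup\{\infty\}$ is the one-point compactification. The space $\Sigma_k$
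is compact and countable.

Let $\sigma\in\Sigma_k$. Along a sequence in $\cm R_k$ converging to $\sigma$,
the entries having a finite limit are eventually constant. Therefore
$\sigma_{ij}\ne\infty$ is an equivalence relation on $\{1,\ldots,k\}$, and for
each of its classes $I$ the matrix $(\sigma_{ij})_{i,j\in I}$ is that of a set
$A(\sigma,I)\in\cm R_{|I|}$. Define $S_\sigma u\in L^1(\lambda^k)$ by
$$
S_\sigma u(x_1,\ldots,x_k)=\sum_I\bigl(S_{A(\sigma,I)}u\bigr)(x_I).
$$
On $\cm R_k$ this agrees with the previous definition.

Consider the points $\sigma'\in\Sigma_k$ which coincide with $\sigma$ in its
finite entries, and whose other entries are infinite or have norm at least $m$.
They form a neighborhood of $\sigma$. Each class of such a $\sigma'$ is a union
of classes of $\sigma$, placed at mutual distances at least $m$. So
$S_{\sigma'}u=S_\sigma u$ by~\eqref{add}. Thus $\sigma\mapsto S_\sigma u$
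belongs to the space $C\bigl(\Sigma_k,L^1(\lambda^k)\bigr)$ of continuous
functions.

Restriction to $\cm R_k$ followed by $\xi_k$ is a functional on this space of
norm at most $k^{-\alpha}\|\xi_k\|$. By Singer's theorem (see~\cite{hens}), for
a compact Hausdorff space $\Sigma$ and a Banach space $Y$, the dual of
$C(\Sigma,Y)$ is isometric to the space of regular $Y^*$-valued Borel measures
of bounded variation on $\Sigma$. For countable $\Sigma$ this is
$\ell^1(\Sigma,Y^*)$. Hence there are bounded measurable functions
$\varphi_\sigma$ on $\cm X^k$, not depending on $u$, such that
$$
\xi_k(Su)=\sum_{\sigma\in\Sigma_k}\int\varphi_\sigma\,S_\sigma u\,d\lambda^k,
\qquad
\sum_{\sigma\in\Sigma_k}k^\alpha\sup|\varphi_\sigma|\leq\|\xi_k\|.
$$

Let $\varphi_{\sigma,I}$ be the function on $\cm X^{A(\sigma,I)}$ obtained from
$\varphi_\sigma$ by integrating out the variables outside $I$. Then
$$
\int\varphi_\sigma\,S_\sigma u\,d\lambda^k
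=\sum_I\lb\bigl(\varphi_{\sigma,I}\,S_{A(\sigma,I)}u\bigr).
$$
For $A\in\cm R$ let $\Phi_A$ be the sum of the functions $\varphi_{\sigma,I}$
over all $k$, all $\sigma\in\Sigma_k$ and all classes $I$ with $A(\sigma,I)=A$.
Extend $\Phi$ by homogeneity. Since $\sum_I|I|^\alpha\leq k^\alpha$, we get
$\pn{\Phi}_\alpha\leq\sum_k\|\xi_k\|\leq C$. Summation over $k$
gives~\eqref{repr}, all series being absolutely convergent by~\eqref{Sbound}.

\smallskip
\emph{Step 3: identification of $K$.} Fix $\qb\in\cm H$ and $0<\eps<1$. Put
$u_m=d\qb_{B_m}/d\lambda^{B_m}-1$, so that $\|u_m\|_1\leq2$. Let $\qb^{m,\eps}$
be the block field of $(1-\eps)\lambda^{B_m}+\eps\qb_{B_m}$. Its density on a
set $A\in\cm R_k$ is
$$
m^{-\nu}\sum_{a\in B_m}\ \prod_{s\in a+m\ZZ^\nu}
\bigl(1+\eps E_A\tau_su_m\bigr).
$$
In each product at most $k$ factors differ from $1$, and they are probability
densities depending on disjoint sets of variables. The part of this expression
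which is linear in $\eps$ equals $\eps m^{-\nu}S_Au_m$. Put
$$
y=\eps^{-1}z(\qb^{m,\eps})-m^{-\nu}Su_m\in\cm Z.
$$
Expanding the products, we obtain
$$
\|y_A\|_1\leq\eps^{-1}\sum_{j=2}^k\binom kj(2\eps)^j\leq3^k\eps.
$$
Replacing the factors by $1$ one at a time, we also obtain
$\|z(\qb^{m,\eps})_A\|_1\leq2k\eps$, and so $\|y_A\|_1\leq4k$
by~\eqref{Sbound}. Hence $|y|_k\leq\min(4,3^k\eps)$, and~\eqref{xi} yields
\begin{equation}
\label{unif}
\Bigl|\frac{K(\qb^{m,\eps})-K(\lb)}{\eps}-m^{-\nu}\xi(Su_m)\Bigr|
\leq\sum_k\|\xi_k\|\min(4,3^k\eps).
\end{equation}
The right-hand side does not depend on $m$ and tends to zero with $\eps$.

Let $m\to\infty$. For a fixed $A$, the proportion of those $a\in B_m$ for which
$A$ lies in a single tile tends to $1$. Since $\qb$ is homogeneous, it follows
that $\qb^{m,\eps}$ converges locally to $(1-\eps)\lb+\eps\qb$. As $K$ is
continuous and affine, the fraction in~\eqref{unif} tends to $K(\qb)-K(\lb)$.

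Further, the sum $\sum_{s\in a+m\ZZ^\nu}E_A\tau_su_m$ equals $z(\qb)_A$ when
$A$ lies in a single tile, and always has $L^1$ norm at most $2|A|$. So
$m^{-\nu}S_Au_m\to z(\qb)_A$ in $L^1$. By~\eqref{repr} and dominated
convergence,
$$
m^{-\nu}\xi(Su_m)\longrightarrow\sum_{A\in\cm R}
\lb\bigl(\Phi_A\,z(\qb)_A\bigr)=\qb(g_\Phi)-\lb(g_\Phi).
$$
Letting first $m\to\infty$ and then $\eps\to0$ in~\eqref{unif}, we conclude
that $K(\qb)-K(\lb)=\qb(g_\Phi)-\lb(g_\Phi)$.
\end{proof}

\begin{proof}[Proof of Criterion~\ref{C2}]
The implication (C)$\Rightarrow$(D) is trivial, and (E)$\Rightarrow$(F) follows
from Proposition~\ref{P2}.

Suppose that (D) holds. By Criterion~\ref{C1}, $\pb$ is strictly positive and
satisfies~(A). Inequality~\eqref{approx} with $W=\varnothing$ gives $M\leq2C$,
so $\pb$ is regular. Since $D_t\ln\gamma_t^W=-D_tU_t^W$, the same inequality
with $W\uparrow\ZZ^\nu$ gives $h_t=D_tU_t$. Put
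$$
F_n=E_{B_n}U_{B_n}=\sum_{A\st A\cap B_n\ne\varnothing}E_{B_n}\Phi_A.
$$
For $t\in B_n$ we have $D_tF_n=E_{B_n}h_t$. As $h_t=\tau_th_0$ and
$h_0\in\cm A$, the norms $\|E_{B_n}h_t-h_t\|$ are bounded and tend to zero as
the distance from $t$ to $B_n\cmp$ tends to infinity. So~\eqref{bulk} holds.
The function $E_{B_n}\Phi_A$ depends only on the sites of $A\cap B_n$, whence
\begin{align*}
\bigl|\qb(F_n)-\qb'(F_n)\bigr|
&\leq\rho_\alpha(\qb,\qb')\sum_A|A\cap B_n|^\alpha\sup|\Phi_A|\\
&\leq\rho_\alpha(\qb,\qb')\sum_{t\in B_n}\sum_{A\ni t}|A|^{\alpha-1}\sup|\Phi_A|
\leq Cn^\nu\rho_\alpha(\qb,\qb').
\end{align*}
Dividing by $n^\nu$ and applying Proposition~\ref{P2}, we get~\eqref{lip}.
Thus (E) holds.

Finally, suppose that (F) holds, and let $\Phi$ be given by
Proposition~\ref{P3}. By~\eqref{HK}, for every $\qb\in\cm H$,
$$
H(\qb)-\qb(g_\Phi)\leq K(\qb)-\qb(g_\Phi)=K(\pb)-\pb(g_\Phi)
=H(\pb)-\pb(g_\Phi).
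$$
By the variational principle, $\pb$ has the potential $\Phi$. Thus (C) holds.
\end{proof}

Since the constant $C$ is the same in all four conditions, we obtain an exact
quantitative form of the representation theorem of~\cite{DN}.

\begin{theorem}
Let $\pb$ be a regular field, for instance any homogeneous Gibbs random field
with finite state space. Then
$$
\inf_\Phi\,\pn{\Phi}_\alpha=\sup_{\qb,\qb'\in\cm H\st\qb\ne\qb'}
\frac{|K(\qb)-K(\qb')|}{\rho_\alpha(\qb,\qb')}\,,
$$
where the infimum is over all potentials of $\pb$. If the infimum is finite, it
is attained at a homogeneous potential.
\end{theorem}

\subsection{Criterion for homogeneous potentials\\
in terms of the rate of convergence}

We now determine how fast the one-point finite-conditional distribution has to
converge in order to guarantee~\eqref{lip} for some $C$. Put
$\Delta_n=\{t\st0<|t|\leq n\}$. In this section we suppose that
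$0<\lambda(\Gamma)<1$ for some $\Gamma\in\cm F$. For finite $\cm X$ this means
$|\cm X|\geq2$.

\begin{criterion}
\label{C3}
Let $\eps_1\geq\eps_2\geq\cdots$ tend to zero. In order that every regular
field satisfying $\omega_0(\Delta_n)\leq\eps_n$ for all $n\geq1$ have a
homogeneous potential with $\pn{\Phi}_\alpha<\infty$, it is necessary and
sufficient that
\begin{equation}
\label{series}
\sum_{n\geq1}n^{\alpha\nu-1}\eps_n<\infty.
\end{equation}
\end{criterion}

We prove each half in a stronger form. The sufficiency is a variant of Kozlov's
result~\cite[Theorem~3]{kozl}, in which only the cardinalities of the
conditioning sets matter.

\begin{proposition}
\label{P4}
Let $\pb$ be regular, and put
$\omega^*(j)=\inf\{\omega_0(\Lambda)\st|\Lambda|<j\}$. If
$\sum_jj^{\alpha-1}\omega^*(j)<\infty$, then $\pb$ has a homogeneous potential
with $\pn{\Phi}_\alpha<\infty$. In particular, this is so if
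$\sum_nn^{\alpha\nu-1}\omega_0(\Delta_n)<\infty$.
\end{proposition}

\begin{proof}
Since $\omega^*$ is non-increasing, $\sum_k2^{k\alpha}\omega^*(2^k)<\infty$.
Choose sets $\Lambda_k$, $k\geq0$, with $|\Lambda_k|<2^k$ and
$\sum_k2^{k\alpha}\omega_0(\Lambda_k)<\infty$. Put
$f_k=-E_{\succeq0}D_0\ln q_0^{\Lambda_k}$ and $f_{-1}=0$. For $k\geq0$ we have
$\|f-f_k\|\leq2\,\omega_0(\Lambda_k)$, and $f_k-f_{k-1}$ depends on at most
$2^{k+1}$ sites. Hence
$$
\bigl|\qb(f)-\qb'(f)\bigr|\leq\rho_\alpha(\qb,\qb')
\sum_{k\geq0}2^{(k+1)\alpha}\|f_k-f_{k-1}\|,
$$
and the series converges. It remains to apply Proposition~\ref{P2} and
Criterion~\ref{C2}.

For the last assertion, note that $\omega^*(j)\leq\omega_0(\Delta_n)$ when
$(2n+1)^\nu\leq j<(2n+3)^\nu$, and that the sum of $j^{\alpha-1}$ over this
range is $O(n^{\alpha\nu-1})$.
\end{proof}

\begin{proposition}
\label{P5}
Let $\eps_1\geq\eps_2\geq\cdots$ tend to zero, and let the
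series~\eqref{series} diverge. Then there is a regular field $\pb$ with
$\omega_0(\Delta_n)\leq\eps_n$ for all $n\geq1$ which has no potential,
homogeneous or not, with $\pn{\Phi}_\alpha<\infty$. It can be chosen to satisfy
Dobrushin's uniqueness condition.
\end{proposition}

\begin{proof}
We first take $\cm X=\{0,1\}$. The use of random words, and of interactions
depending on the Hamming distance to a word, comes from~\cite{BGMMT}. Here we
use codes of exponential size, which cannot be told from independent spins by
inspecting a small fixed fraction of the sites, and we test all scales
simultaneously.

Put $N_k=2^{k\nu}$ and $r_k=2^{-\nu-3}N_k$. When $k$ is fixed we write
$B=B_{2^k}$, $N=N_k=|B|$ and $r=r_k$. The following lemma is proved by the
classical random coding argument; see~\cite{MS} for the relation between linear
codes and uniform marginals.

\begin{lemma}
There are $c\in(0,1/2)$ and $k_0$, depending only on $\nu$, such that for every
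$k\geq k_0$ there is a set $\cm C_k\subset\{0,1\}^B$ of $2^{r/2}$ words with
the following properties:
\begin{itemize}
\item[1)] the uniform distribution on $\cm C_k$ has uniform marginals on all
sets of at most $cN$ sites,
\item[2)] if $v,w\in\cm C_k$, $|s|\leq2^{k-1}$, and $s\ne0$ or $v\ne w$, then
$v_t\ne w_{t-s}$ for at least $2r$ sites $t\in B\cap(B+s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be so large that $r/2$ is an integer. Choose $b_t\in\FF_2$ and
$\beta_t\in\FF_2^{r/2}$, $t\in B$, independently and uniformly, and consider
the words
$$
v^\zeta_t=b_t+\langle\beta_t,\zeta\rangle,\qquad\zeta\in\FF_2^{r/2}.
$$

Property~1) holds if every family of at most $cN$ of the vectors $\beta_t$ is
linearly independent. The sum of a given non-empty family vanishes with
probability $2^{-r/2}$. Choose $c<1/2$ with binary entropy at most
$2^{-\nu-5}$. Then there are at most $2^{r/4}$ families to consider, so~1)
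fails with probability at most $2^{-r/4}$.

Now fix $\zeta$, $\zeta'$ and $|s|\leq2^{k-1}$, with $s\ne0$ or
$\zeta\ne\zeta'$. The bits $v^\zeta_t+v^{\zeta'}_{t-s}$, $t\in B\cap(B+s)$, are
independent and uniform. Indeed, for $s=0$ they equal
$\langle\beta_t,\zeta+\zeta'\rangle$. For $s\ne0$ we condition on the vectors
$\beta_t$ and note that the linear forms $b_t+b_{t-s}$ are linearly
independent, since the pairs $\{t,t-s\}$ are the edges of a union of disjoint
paths. There are at least $2^{-\nu}N=8r$ bits. By Hoeffding's inequality, the
probability that fewer than $2r$ of them equal $1$ is at most $e^{-r}$. The
probability that this happens for some $\zeta$, $\zeta'$ and $s$ is at most
$(2^k+1)^\nu2^re^{-r}$.

Both bounds tend to zero as $k\to\infty$, so for large $k$ there is a choice
for which neither failure occurs. The case $s=0$ shows that the words
$v^\zeta$ are then distinct.
\renewcommand{\qedsymbol}{$\vartriangleleft$}
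\end{proof}

\emph{The interaction at one scale.} From now on $k\geq k_0$. Let $d$ be the
Hamming distance, let $\chi(y)=\max(r-y,0)^2/r$, and put
$$
\psi_k(x)=\sum_{v\in\cm C_k}\chi\bigl(d(x_B,v)\bigr).
$$
On $[0,\infty)$ we have $0\leq\chi\leq r$ and $|\chi'|\leq2$, and $\chi'$ has
Lipschitz constant $2/r$. The Hoeffding bound used above gives
$\lb(\psi_k)\leq r\,2^{r/2}e^{-r}$, and so
\begin{equation}
\label{small}
\sum_kN_k^\alpha\,\lb(\psi_k)<\infty.
\end{equation}
Write $x^0$ and $x^1$ for the configuration $x$ with the value at the origin
set to $0$ and to $1$, and put
$$
G_k(x)=\sum_{s\in-B}\bigl(\tau_s\psi_k(x^1)-\tau_s\psi_k(x^0)\bigr).
$$
This function depends only on the sites $t$ with $0<|t|<2^k$.

Call a pair $(s,v)$, $v\in\cm C_k$, \emph{active} at $x$ if $x_{B+s}$ is at
Hamming distance less than $r$ from the translate of $v$ to $B+s$. By
property~2), two distinct pairs $(s,v)$ and $(s',v')$ active at the same
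configuration satisfy $|s-s'|>2^{k-1}$. Dividing $-B$ into $2^\nu$ cubes of
side $2^{k-1}$, we see that at most $2^\nu$ pairs with $s\in-B$ are active at
any configuration.

Only the pairs active at $x^0$ or $x^1$ contribute to $G_k(x)$, each at most
$2$ in absolute value. The change of $G_k$ when one spin $x_t$ is flipped
involves four configurations. Each pair active at one of them contributes zero
or a second difference of $\chi$, which is at most $2/r$ in absolute value.
Therefore
\begin{equation}
\label{Gk}
\|G_k\|\leq2^{\nu+2},\qquad
\sum_{t\ne0}\osc_tG_k\leq2^\nu N\cdot\frac{2^{\nu+3}}{r}=2^{3\nu+6}.
\end{equation}

\emph{The field.} Fix $\kappa>0$ such that $2^{\nu+3}\kappa\leq1$ and
$2^{3\nu+6}\kappa\,\eps_1<1$. Put
$$
a_k=\kappa\,(\eps_{2^k}-\eps_{2^{k+1}})\geq0,\qquad G=\sum_ka_kG_k.
$$
The series converges uniformly. By monotonicity and the divergence
of~\eqref{series}, we have $\sum_kN_k^\alpha\eps_{2^k}=\infty$. Since
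$\kappa\sum_kN_k^\alpha\eps_{2^k}=\sum_ja_j\sum_{k\leq j}N_k^\alpha
\leq2\sum_ja_jN_j^\alpha$, it follows that
\begin{equation}
\label{div}
\sum_ka_kN_k^\alpha=\infty.
\end{equation}

For each $l$ take a homogeneous Gibbs random field with the finite-range
potential whose terms are $a_k\tau_s\psi_k$, $k\leq l$, $s\in\ZZ^\nu$. Let
$\pb$ be a weak limit point of these fields as $l\to\infty$. Their conditional
densities at the origin converge uniformly to the continuous function
$$
q(x)=2\big/\bigl(1+e^{(2x_0-1)G(x)}\bigr).
$$
Hence $\pb$ is homogeneous, and $q$ is its conditional density of $x_0$ given
all other spins. As $\ln q$ is bounded, $\pb$ is strictly positive. Each
$q_0^J(x)$ is an average of values of $q$ on configurations equal to $x$ on
$0\cup J$. So $M<\infty$, and $\ln q_0^J\to\ln q$ uniformly. The function
$y\mapsto\ln(1+e^y)$ has Lipschitz constant $1$, and so~\eqref{Gk} gives
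$$
\omega_0(\Delta_n)\leq\sup_{x,y\st x_{\Delta_n}=y_{\Delta_n}}|G(x)-G(y)|
\leq2^{\nu+3}\sum_{k\st2^k>n}a_k\leq\eps_n.
$$
Thus $\pb$ is regular and has the required rate.

Flipping $x_t$ changes the conditional probability of $\{x_0=1\}$ by at most
$\sum_ka_k\osc_tG_k$. By~\eqref{Gk}, the sum of these numbers over $t\ne0$ is
at most $2^{3\nu+6}\kappa\,\eps_1<1$. This is Dobrushin's condition.

\smallskip
\emph{The cross entropy.} We have
$$
h_0=-D_0\ln q=(x_0-\tfrac12)\,G=\sum_ka_k\sum_{s\in-B_{2^k}}D_0\tau_s\psi_k.
$$
For homogeneous $\qb$ we have
$\qb(E_{\succeq0}D_0\tau_s\psi_k)=\qb(E_{\succeq-s}D_{-s}\psi_k)$. So
Proposition~\ref{P2} and identity~\eqref{tele} give
$$
K(\qb)-K(\lb)=\sum_ja_j\bigl(\qb(\psi_j)-\lb(\psi_j)\bigr).
$$
Let $\qb^k$ be the block field of the uniform distribution on $\cm C_k$. By
property~1), $\qb^k_A=\lambda^A$ whenever $|A|\leq cN_k$. In particular
$\qb^k(\psi_j)=\lb(\psi_j)$ if $N_j\leq cN_k$. With probability $1/N_k$ the
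cube $B_{2^k}$ is a tile and carries a word of $\cm C_k$, so
$\qb^k(\psi_k)\geq r_k/N_k=2^{-\nu-3}$. Since all $\psi_j$ are non-negative,
\begin{equation}
\label{gain}
K(\qb^k)-K(\lb)\geq2^{-\nu-3}a_k-\sum_{j\st N_j>cN_k}a_j\,\lb(\psi_j).
\end{equation}

Now put $w_l=\sum_{k\leq l}N_k^\alpha$ and
$\rb^l=w_l^{-1}\sum_{k\leq l}N_k^\alpha\qb^k\in\cm H$. For every $y>0$,
\begin{equation}
\label{geom}
\sum_{k\st cN_k<y}N_k^\alpha\leq2\,(y/c)^\alpha.
\end{equation}
Taking $y=|A|$, we get
$w_l\|\rb^l_A-\lambda^A\|_{\mathrm{var}}\leq4\,(|A|/c)^\alpha$ for all $A$,
that is,
$$
w_l\,\rho_\alpha(\rb^l,\lb)\leq4c^{-\alpha}.
$$
On the other hand, \eqref{gain} and~\eqref{geom} with $y=N_j$ give
$$
w_l\bigl(K(\rb^l)-K(\lb)\bigr)\geq2^{-\nu-3}\sum_{k\leq l}a_kN_k^\alpha
-2c^{-\alpha}\sum_ja_jN_j^\alpha\,\lb(\psi_j).
$$
By~\eqref{small} and~\eqref{div}, the right-hand side tends to infinity with
$l$. So~\eqref{lip} fails for every $C$. By Criterion~\ref{C2}, the field $\pb$
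has no potential of finite norm.

\smallskip
\emph{General state space.} Let $0<\lambda(\Gamma)<1$. Lift each binary field
to $\cm X$ by replacing, independently at all sites, the symbol $1$ by a sample
from $\lambda(\,\cdot\,|\,\Gamma)$ and the symbol $0$ by a sample from
$\lambda(\,\cdot\,|\,\Gamma\cmp)$. The densities $p_\Lambda$ are then
multiplied by $\prod_{t\in\Lambda}\eta(x_t)$, where $\eta$ equals
$1/(2\lambda(\Gamma))$ on $\Gamma$ and $1/(2\lambda(\Gamma\cmp))$ on
$\Gamma\cmp$. The lifting preserves regularity, the moduli $\omega_t$, the
distances $\rho_\alpha$ and Dobrushin's condition. On lifted fields it changes
the cross entropy by the mean of the bounded one-site function
$-\ln\eta(x_0)$, which is Lipschitz for $\rho_\alpha$. So~\eqref{lip} fails for
the lift of $\pb$ as well.
\end{proof}

We conclude by comparing the criteria in the setting of~\cite{DN}, where
$\cm X$ is finite. For a homogeneous strictly positive field, uniform
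convergence of the one-point finite-conditional distribution to a strictly
positive limit is equivalent to the existence of some potential, and it implies
that the cross entropy is continuous. What is needed in addition for a
homogeneous absolutely summable potential is exactly the Lipschitz property
with respect to $\rho_1$. By Proposition~\ref{P5}, this property can fail in
every dimension and at every rate for which $\sum n^{\nu-1}\eps_n$ diverges.
When it fails, every potential of the field, homogeneous or not, has
$\sup_t\sum_{A\ni t}\sup|\Phi_A|=\infty$.

\begin{thebibliography}{9}

\bibitem{BGMMT}
S.~Barbieri, R.~G\'omez, B.~Marcus, T.~Meyerovitch and S.~Taati,
Gibbsian representations of continuous specifications: the theorems of Kozlov
and Sullivan revisited, \emph{Commun. Math. Phys.} \textbf{382} (2021),
1111--1164.

\bibitem{DN}
S.~Dachian and B.S.~Nahapetian, On Gibbsianness of random fields,
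arXiv:math/0609688 (2006).

\bibitem{EFS}
A.C.D.~van Enter, R.~Fern\'andez and A.D.~Sokal, Regularity properties and
pathologies of position-space renormalization-group transformations: scope and
limitations of Gibbsian theory, \emph{J. Statist. Phys.} \textbf{72} (1993),
879--1167.

\bibitem{geor}
H.-O.~Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin,
1988.

\bibitem{hens}
W.~Hensgen, A simple proof of Singer's representation theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{124} (1996), 3211--3212.

\bibitem{kozl}
O.K.~Kozlov, Gibbs description of a system of random variables,
\emph{Problems Inform. Transmission} \textbf{10} (1974), 258--265.

\bibitem{MS}
F.J.~MacWilliams and N.J.A.~Sloane, \emph{The Theory of Error-Correcting
Codes}, North-Holland, Amsterdam, 1977.

\bibitem{sull}
W.G.~Sullivan, Potentials for almost Markovian random fields,
\emph{Commun. Math. Phys.} \textbf{33} (1973), 61--74.

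\end{thebibliography}

\end{document}
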